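\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\opn}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\End}{\opn{End}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\add}{\opn{add}}
\newcommand{\per}{\opn{per}}
\newcommand{\proj}{\opn{proj}}
\newcommand{\thick}{\opn{thick}}
\newcommand{\rad}{\opn{rad}}
\newcommand{\soc}{\opn{soc}}
\newcommand{\tr}{\opn{tr}}
\newcommand{\sMCM}{\underline{\mathsf{MCM}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\lten}{\otimes^{\mathsf L}}
\newcommand{\ca}{\mathcal A}
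\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Relative singularity categories beyond finite type]{Relative singularity categories\\ beyond finite Cohen--Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck and Yang proved that the singularity category of a Gorenstein singularity of finite Cohen--Macaulay type determines the relative singularity category of its Auslander resolution. We extend this to all non-commutative resolutions of isolated hypersurface singularities and of Gorenstein curve singularities, in any characteristic. In these cases both categories have unique dg enhancements. We also show that the extension to all isolated Gorenstein singularities is false. The counterexample is a pair of commutative Artinian algebras in characteristic $2$.
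\end{abstract}

\maketitle

\section{Introduction}

The singularity category $\cd_{sg}(R)=\cd^b(\opn{mod}R)/K^b(\proj R)$ of Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov} is a homological invariant of the singularities of a ring $R$. Burban and Kalck \cite{BK} attached a finer invariant, the relative singularity category, to a non-commutative resolution of $R$.

Kalck and Yang \cite{KY1} compared the two. They showed that the relative category determines the classical one. They also proved the converse when $R$ has finite Cohen--Macaulay type and the resolution is the Auslander algebra. This article is about the converse for other rings and other resolutions.

\subsection{Setup}
Let $k$ be an algebraically closed field. Functors are $k$-linear unless stated otherwise. By a \emph{singularity} we mean a non-regular commutative complete local Gorenstein $k$-algebra $R$ with residue field $k$ and an isolated singularity. Artinian rings are allowed. We identify $\cd_{sg}(R)$ with the stable category $\sMCM(R)$ of maximal Cohen--Macaulay (MCM) modules \cite{Buchweitz}.

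Let $M=M_1\oplus\dots\oplus M_r$ be a sum of pairwise non-isomorphic non-free indecomposable MCM modules. As in \cite{KY1}, the algebra $A=\End_R(R\oplus M)$ is a \emph{non-commutative resolution} (NCR) if it has finite global dimension. Its \emph{relative singularity category} is
\[
\Delta_R(A)=\cd^b(\opn{mod}A)/\thick(eA),
\]
where $e\in A$ is the projection onto $R$. Both $\cd_{sg}(R)$ and $\Delta_R(A)$ have canonical dg enhancements, given by dg quotients.

\subsection{Main results}

\begin{thmA}
Let $R$ be a singularity which is a hypersurface or has Krull dimension $1$ or $2$. Let $A=\End_R(R\oplus M)$ be any NCR of $R$, and let $R'$ be any singularity. The following are equivalent.
\begin{itemize}
\item[(a)] There is an equivalence $F\colon\sMCM(R)\to\sMCM(R')$ of $k$-linear categories which commutes with the Auslander--Reiten translations on isomorphism classes of objects.
\item[(b)] There is a triangle equivalence $\sMCM(R)\cong\sMCM(R')$.
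\item[(c)] There is a triangle equivalence $\Delta_R(A)\cong\Delta_{R'}(A')$ for some NCR $A'$ of $R'$.
\item[(d)] The dg singularity categories of $R$ and $R'$ are quasi-equivalent.
\end{itemize}
More precisely, for every $F$ as in \textup{(a)} the algebra $A'=\End_{R'}(R'\oplus FM)$ is an NCR, and there is a quasi-equivalence $\Delta_R(A)\to\Delta_{R'}(A')$ which agrees with $F$ on $\add M$. Moreover, $\cd_{sg}(R)$ and $\Delta_R(A)$ have unique dg enhancements.
\end{thmA}

Gorenstein singularities of finite Cohen--Macaulay type are hypersurfaces, and $F$ takes an additive generator to an additive generator. So Theorem A contains the finite type theorem of \cite{KY1}. The new cases are curves of any embedding dimension and hypersurfaces of odd dimension; in the other cases the existence of an NCR forces finite type (Lemma \ref{l:serre}). The module $M$ need not be rigid, and $A$ need not be crepant. Every reduced curve singularity has an NCR \cite{Leuschke}, so the theorem applies to all singularities of dimension one.

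It is natural to ask whether (b) implies (c) with no hypothesis on $R$. It does not.

\begin{thmB}
Let $\operatorname{char}k=2$. There are singularities $R$ and $R'$ of Krull dimension $0$ and an NCR $A$ of $R$ with the following properties.
\begin{itemize}
\item[(a)] There is a triangle equivalence $\sMCM(R)\cong\sMCM(R')$.
\item[(b)] For no NCR $A'$ of $R'$ is there a triangle equivalence $\Delta_R(A)\cong\Delta_{R'}(A')$, whether $k$-linear or not.
\end{itemize}
\end{thmB}

We do not decide the question for non-hypersurfaces of dimension at least $3$, or for non-hypersurfaces of dimension $0$ in characteristic different from $2$.

\subsection{Idea of the proofs}
We have $\Delta_R(A)=\per(B)$ for a non-positive dg algebra $B$ with $H^0(B)=\underline{\End}_R(M)$. Under the hypotheses of Theorem A, the Serre functor fixes $M$. This forces the kernel of $B\to H^0(B)$ to have injective dimension at most one. To lift an isomorphism $H^0(B)\cong H^0(B')$, we filter $B'$ using the powers of the corresponding kernel. The obstruction groups for this filtration vanish for a reason which involves only one-sided modules, and the one-sided information is visible in the additive category $\sMCM(R)$.

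In Theorem B, the ring $R$ is $C[\eps]/(\eps^2)$ for a Gorenstein algebra $C$. The ring $R'$ has the same multiplication, but its addition is twisted as in the Witt vectors of length two. Quadratic forms allow us to move acyclic complexes from $R$ to $R'$. On the other hand, a suitable relative singularity category remembers $R/\soc R$, and $R/\soc R\not\cong R'/\soc R'$.

\subsection{Contents}
Section \ref{s:dg} proves a rigidity theorem for non-positive dg algebras. Section \ref{s:enh} applies it to Hom-finite triangulated categories. Theorem A is proved in Section \ref{s:main} and Theorem B in Section \ref{s:counter}. Section \ref{s:related} discusses related work.

\section{Rigidity of non-positive dg algebras}\label{s:dg}

\subsection{Notations}
Modules are right modules. We write $D$ for the $k$-dual and $\sigma^{\le i}$, $\sigma^{>i}$ for the standard truncations. A dg algebra $B$ is \emph{non-positive} if $B^i=0$ for $i>0$.

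Let $K=ke_1\times\dots\times ke_r$. A non-positive dg algebra $B$ containing $K$ is \emph{basic} if $\Lambda=H^0(B)$ is finite-dimensional and $K\to\Lambda/\rad\Lambda$ is bijective. We then denote the simple $\Lambda$-modules by $S_1,\dots,S_r$ and put
\[
C_i(B)=S_i\lten_B\Lambda\in\cd(\Lambda).
\]
A basic dg algebra is \emph{regular} if all $H^p(B)$ are finite-dimensional and all $S_i$ lie in $\per(B)$.

A \emph{tower} for $X\in\cd(B)$ is a sequence of triangles $X_{j+1}\to P_j\to X_j\to X_{j+1}[1]$, $0\le j\le n$, with $X_0=X$, $X_{n+1}=0$ and $P_j\in\add B$.

\begin{lemma}\label{l:tower}
Let $B$ be a non-positive dg algebra and $X\in\cd(B)$.
\begin{itemize}
\item[(a)] Assume that all $H^p(B)$ and $H^p(X)$ are finite-dimensional and that $H^p(X)=0$ for $p>0$. If there is an $n$ with $\Hom(X,S[p])=0$ for all $p>n$ and all simple $H^0(B)$-modules $S$, then $X$ has a tower.
\item[(b)] If $X$ has a tower, then $X\lten_BH^0(B)$ is isomorphic to the complex $H^0(P_n)\to\dots\to H^0(P_0)$ given by the composites $P_{j+1}\to X_{j+1}\to P_j$.
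\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $n$. If $n<0$, then $X=0$, since otherwise the top cohomology of $X$ would have a simple quotient. In general, choose $P_0\to X$ inducing a projective cover on $H^0$. Its fibre $X_1$ has no cohomology in positive degrees. As $\Hom(X,S)\to\Hom(P_0,S)$ is bijective, $\Hom(X_1,S[p])\cong\Hom(X,S[p+1])$ for $p\ge0$. So the induction hypothesis applies to $X_1$.

(b) Use descending induction on $j$ and take cones. The point is that a morphism from a complex of projectives in degrees $\le0$ to a module is determined by its restriction to the term in degree $0$.
\end{proof}

\subsection{Vanishing of Hochschild cohomology}

\begin{lemma}\label{l:HH}
Let $B$ be regular and let $L$ be a dg $B$-bimodule whose cohomology is bounded above. Assume that, as a right module, $L$ satisfies
\begin{equation}\label{e:inj}
\Hom_{\cd(B)}(S_i,L[p])=0\qquad\text{for all $i$ and all }p\ge2 .
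\end{equation}
Then $HH^2(B,L)=0$.
\end{lemma}

\begin{proof}
The simple modules over $H^0(B^e)=\Lambda^e$ are the $\Hom_k(S_i,S_j)$. The complex $\RHom_{B^e}(B,\Hom_k(S_i,S_j))=\RHom_B(S_i,S_j)$ has bounded cohomology. So $B\in\per(B^e)$ by Lemma \ref{l:tower}(a).

Put $\Theta=\RHom_{B^e}(B,B^e)$ and $W=L\lten_B\Theta$. The cohomology of $W$ is bounded above. We have $\RHom_{B^e}(B,?)\cong{?}\lten_{B^e}\Theta$. Applying this to $L$ and to $\Hom_k(S_i,L)$ gives
\[
\RHom_{B^e}(B,L)\cong W\lten_{B^e}B,\qquad \RHom_B(S_i,L)\cong W\lten_BDS_i .
\]
If $H^m(W)$ is the top non-zero cohomology of $W$, then $H^m(W\lten_BDS_i)=H^m(W)\otimes_\Lambda DS_i$ is non-zero for some $i$, because $\rad\Lambda$ is nilpotent. Thus $m\le1$ by \eqref{e:inj}, and the first isomorphism proves the claim.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{t:rigid}
Let $B$ and $B'$ be basic dg algebras. Assume that $B$ is regular and that $L=\sigma^{\le-1}B$ satisfies \eqref{e:inj}. Let $H^0(B)\cong H^0(B')$ be an algebra isomorphism fixing $K$, under which $C_i(B)\cong C_i(B')$ for all $i$. Then it is induced by a zigzag of quasi-isomorphisms of dg algebras fixing $K$.
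\end{theorem}

\begin{proof}
We identify $H^0(B)=H^0(B')=\Lambda$. After passing to resolutions, we may assume that $B$ is, as a graded algebra, a tensor algebra $T_KV$ with $V$ in degrees $\le0$, and likewise for $B'$. Put
\[
I=\ker(B\to\Lambda),\quad \fn=\ker(B\to K),\quad \Pi=\fn/\fn I,\quad N=I/I^2 ,
\]
and use primes for the same objects over $B'$. The inclusion $\sigma^{\le-1}B\subseteq I$ is a quasi-isomorphism.

Graded one-sided ideals of $T_KV$ are projective. All dg modules below are concentrated in degrees $\le0$, so tensor products with $I$ or $\fn$ agree with derived tensor products. Hence $\fn I^n\cong\fn\lten_BI\lten_B\dots\lten_BI$ has no cohomology above degree $-n$, and $B\to\varprojlim B/\fn I^n$ is a quasi-isomorphism. Moreover, $\Pi$ is a complex of projective right $\Lambda$-modules, $N$ is a complex of $\Lambda$-bimodules which are projective on the left, and
\begin{equation}\label{e:layers}
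L_n:=\fn I^n/\fn I^{n+1}\cong\Pi\otimes_\Lambda N^{\otimes_\Lambda n}\qquad(n\ge0).
\end{equation}
The same holds for $B'$. We construct compatible dg algebra homomorphisms $f_n\colon B\to B'/\fn'I'^n$, $n\ge1$, which fix $K$ and commute with the projections to $\Lambda$.

\emph{Step 1: the map $f_1$.} Let $\pi\colon\Pi\to\Lambda$ be the natural map. Its image is $\rad\Lambda$ and its kernel is $I/\fn I=K\otimes_\Lambda N$. There are triangles
\[
e_i\Pi\xrightarrow{\ \pi\ }e_i\Lambda\longrightarrow C_i(B)\longrightarrow e_i\Pi[1].
\]
The second map spans the one-dimensional space $\Hom(e_i\Lambda,C_i(B))$. After rescaling, the isomorphism $C_i(B)\cong C_i(B')$ therefore extends to an isomorphism of triangles which is the identity on $e_i\Lambda$. Summing over $i$, we get a quasi-isomorphism $g\colon\Pi\to\Pi'$ of complexes of $K$-$\Lambda$-bimodules with $\pi'g$ homotopic to $\pi$. For degree reasons $\pi'g=\pi$. In particular, $g$ restricts to a quasi-isomorphism
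\begin{equation}\label{e:KN}
K\otimes_\Lambda N\longrightarrow K\otimes_\Lambda N' .
\end{equation}
In $B/\fn I=K\oplus\Pi$, the product of $x,y\in\Pi$ is $x\pi(y)$. So $1\oplus g\colon B/\fn I\to B'/\fn'I'$ is a homomorphism of dg algebras. This defines $f_1$.

\emph{Step 2: each $L'_n$ satisfies \eqref{e:inj} when viewed as a right $B$-module via $B\to\Lambda$.} By Lemma \ref{l:tower}(a), $S_i$ has a tower. Thus $S_i\otimes_\Lambda N=S_i\lten_BI$ is an iterated extension of objects of $\add I[j]$ with $j\ge0$. Hence it satisfies \eqref{e:inj}, and by \eqref{e:KN} so does $S_i\otimes_\Lambda N'$.

Since $C_i(B)\in\per(\Lambda)$, the complexes $\Pi'\simeq\Pi$ and $K\otimes_\Lambda N'$ have finite-dimensional total cohomology. Suppose that $L'_{n-1}$ has finite-dimensional total cohomology. Then it is an iterated extension in $\cd(\Lambda)$ of objects $S_i[j]$ with $j\ge0$. So $L'_n=L'_{n-1}\otimes_\Lambda N'$ is an iterated extension of objects $(S_i\otimes_\Lambda N')[j]$ with $j\ge0$. By induction, for all $n\ge1$ the complex $L'_n$ has finite-dimensional total cohomology and satisfies \eqref{e:inj}.

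\emph{Step 3: lifting $f_n$ to $f_{n+1}$.} The kernel $L'_n$ of $B'/\fn'I'^{n+1}\to B'/\fn'I'^n$ has square zero, so it is a dg $B$-bimodule via $f_n$. Choose a lift $f$ of $f_n$ as a homomorphism of graded algebras fixing $K$. Then $df-fd$ is a cocycle of degree $1$ in the complex $\opn{Der}_K(B,L'_n)$ of derivations. This complex equals $\cHom_{B^e}(\Omega,L'_n)$, where
\[
\Omega=\ker(B\otimes_KB\to B)\cong B\otimes_KV\otimes_KB
\]
is homotopically projective. So there is an exact sequence
\[
\textstyle\bigoplus_ie_iH^1(L'_n)e_i\longrightarrow H^1\opn{Der}_K(B,L'_n)\longrightarrow HH^2(B,L'_n).
\]
The left term vanishes for degree reasons. The right term vanishes by Step 2 and Lemma \ref{l:HH}. Hence $df-fd=d\delta-\delta d$ for a derivation $\delta$ of degree $0$, and we put $f_{n+1}=f-\delta$.

\emph{Step 4: the limit is a quasi-isomorphism.} The map $f_2$ induces a bimodule map $h\colon N\to N'$, and $K\otimes_\Lambda h$ is the quasi-isomorphism \eqref{e:KN}. The cone of $h$ is a bounded above complex of projective left $\Lambda$-modules, so it is acyclic by Nakayama's lemma. Now $f_n$ induces a map $B/\fn I^n\to B'/\fn'I'^n$. On the layers \eqref{e:layers} it is given by the quasi-isomorphisms $g\otimes h\otimes\dots\otimes h$, so it is a quasi-isomorphism. In the limit we obtain quasi-isomorphisms $B\to\varprojlim B'/\fn'I'^n\leftarrow B'$.
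\end{proof}

\section{Independence of the enhancement}\label{s:enh}

\begin{setup}\label{setup}
Let $\ca$ be a pretriangulated dg category such that $\ct=H^0(\ca)$ is Hom-finite and idempotent complete. Let $M=M_1\oplus\dots\oplus M_r$ be a sum of pairwise non-isomorphic indecomposable objects. Put
\[
E=\textstyle\bigoplus_{i,j}\ca(M_i,M_j),\qquad B=B(\ca,M)=\sigma^{\le0}E .
\]
Then $B$ is basic and $H^0(B)=\End_\ct(M)$.
\end{setup}

\begin{definition}
A \emph{resolution} of $X\in\ct$ is a sequence of triangles $X_{j+1}\to N_j\to X_j\to X_{j+1}[1]$, $0\le j\le n$, such that $X_0=X$, $X_{n+1}=0$ and each $N_j\to X_j$ is a right $\add M$-approximation. We say that $M$ \emph{resolves} $\ct$ if every object has a resolution. We call $M$ \emph{Serre invariant} if $D\ct(M,?)\cong\ct(?,M)$.
\end{definition}

\begin{proposition}\label{p:B}
Assume that $M$ resolves $\ct$.
\begin{itemize}
\item[(a)] Choose a triangle $X\to N\to M_i\to X[1]$ with $N\in\add M$ such that $\ct(M,N)\to\ct(M,M_i)$ has cokernel $S_i$, and choose a resolution of $X$. Then $B$ is regular, and $C_i(B)$ is obtained by applying $\ct(M,?)$ to the complex
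\[
N_n\to\dots\to N_0\to N\to M_i .
\]
\item[(b)] The functor $\LL={?}\lten_BE$ induces a quasi-equivalence from the dg quotient $\per(B)/\thick(S_1,\dots,S_r)$ to $\per(E)\simeq\ca$.
\item[(c)] If $M$ is Serre invariant, then $\sigma^{\le-1}B$ satisfies \eqref{e:inj}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $Y(X)=\sigma^{\le0}\ca(M,X)\in\cd(B)$. Given a triangle $X'\to X\to X''\to X'[1]$, represent its image under $\ca(M,?)$ by a short exact sequence of dg $E$-modules. Truncation gives a short exact sequence
\begin{equation}\label{e:trunc}
0\to Y(X')\to Y(X)\to W\to0,
\end{equation}
where $W\subseteq Y(X'')$ and $Y(X'')/W$ is quasi-isomorphic to the cokernel of $\ct(M,X)\to\ct(M,X'')$. Hence $Y$ takes resolutions to towers. For the triangle in (a) we have $Y(M_i)/W\simeq S_i$. So $S_i$ has a tower with terms $Y(M_i),Y(N),Y(N_0),\dots,Y(N_n)$. Now apply Lemma \ref{l:tower}(b).

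(b) Since $M$ generates $\ct$, we have $\ca\simeq\per(E)$. The natural map $\LL Y(X)\to\ca(M,X)$ is invertible for $X\in\add M$, hence for all $X$ by induction along a resolution. For the triangle in (a), the sequence \eqref{e:trunc} then shows that $\LL W\to\LL Y(M_i)$ is invertible. So $\LL S_i=0$, and by adjunction
\begin{equation}\label{e:local}
\RHom_B(S_i,E)=0 .
\end{equation}
The cone $\sigma^{>0}E$ of $B\to E$ is an increasing union of submodules with finite-dimensional total cohomology. So it lies in the localizing subcategory $\mathcal S$ generated by the $S_i$. Together with \eqref{e:local}, this shows that $\LL$ induces bijections $\Hom_{\cd(B)/\mathcal S}(B,B[p])\to H^p(E)$. By \cite[Theorem 2.1]{Neeman}, $\per(B)/\thick(S_1,\dots,S_r)$ embeds fully faithfully in $\cd(B)/\mathcal S$. So the functor in (b) is fully faithful, and we have already seen that it is dense.

(c) Serre invariance gives a linear form $t$ on $H^0(E)$ such that the pairings $H^p(E)\times H^{-p}(E)\to k$, $(a,b)\mapsto t(ab)$, are non-degenerate. Represent $t$ by a chain map $E\to k$. Then $a\mapsto t(a\,\cdot)$ is a morphism of dg $B$-modules $E\to DB$ which is bijective on $H^p$ for $p\ge0$. So its fibre is $\sigma^{\le-1}B$. By \eqref{e:local},
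\[
\Hom(S_i,(\sigma^{\le-1}B)[p])\cong\Hom(S_i,DB[p-1])\cong H^{p-1}(DS_i),
\]
which vanishes for $p\neq1$.
\end{proof}

\begin{lemma}\label{l:pairs}
Let $F\colon\ct\to\ct'$ be an additive equivalence of Krull--Schmidt triangulated categories with $F(X[1])\cong(FX)[1]$ for every object $X$. If $X\xrightarrow{a}Y\xrightarrow{b}Z$ can be completed to a triangle, then so can $FX\xrightarrow{Fa}FY\xrightarrow{Fb}FZ$.
\end{lemma}

\begin{proof}
Split off the invertible part of the third map. The triangle becomes the direct sum of $Z_0[-1]\to0\to Z_0\to Z_0$ and a triangle $X_1\xrightarrow{a_1}Y\xrightarrow{b_1}Z_1\to X_1[1]$ whose third map is radical. Then $a_1$ is a right minimal weak kernel of $b$, and $b_1$ is the left minimal part of $b$. So $a_1$ and $Z_0$ are determined up to isomorphism by $b$ and the additive structure, and $a=(a_1,0)\colon X_1\oplus Z_0[-1]\to Y$. The same description applies to a triangle with second map $Fb$. Since $F(Z_0[-1])\cong(FZ_0)[-1]$, its first map is isomorphic to $Fa$ over $FY$.
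\end{proof}

\begin{theorem}\label{t:enh}
In Setup \ref{setup}, assume that $M$ resolves $\ct$ and is Serre invariant.
\begin{itemize}
\item[(a)] Let $\ca'$ be a pretriangulated dg category and $F\colon\ct\to H^0(\ca')$ a $k$-linear equivalence with $F(X[1])\cong(FX)[1]$ for every object $X$. Then $FM$ resolves $H^0(\ca')$, and there is a zigzag of quasi-isomorphisms between $B(\ca,M)$ and $B(\ca',FM)$ which induces $F$ on $H^0$. Moreover, $\ca$ and $\ca'$ are quasi-equivalent.
\item[(b)] Both $\ct$ and $\per(B)$ have unique dg enhancements up to quasi-equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $B'=B(\ca',FM)$. By Lemma \ref{l:pairs}, $F$ takes resolutions to resolutions, and it takes the complex of Proposition \ref{p:B}(a) to a complex of the same kind for $FM_i$. So $C_i(B)\cong C_i(B')$ under the isomorphism $H^0(B)\cong H^0(B')$ given by $F$. By Proposition \ref{p:B}(c), Theorem \ref{t:rigid} applies. Proposition \ref{p:B}(b), applied on both sides, then gives $\ca\simeq\ca'$.

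(b) For $\ct$ this follows from (a). Let $\cc$ be a pretriangulated dg category and $G\colon\per(B)\to H^0(\cc)$ a triangle equivalence. The objects $G(e_iB)$ generate $H^0(\cc)$, and their dg endomorphism algebra has no positive cohomology. So its truncation $B'$ is basic and $\cc\simeq\per(B')$. The dg $B'$-module $G(S_i)$ has cohomology $S_i$, concentrated in degree $0$. Since $G$ takes towers to towers, $C_i(B)\cong C_i(B')$ by Lemma \ref{l:tower}. Now apply Theorem \ref{t:rigid}.
\end{proof}

\section{Classical vs.\ relative singularity categories for hypersurfaces and curves}\label{s:main}

\subsection{Singularity categories}\label{ss:facts}
Let $R$ be a singularity of dimension $d$. Let $\ca$ be its dg singularity category and $\ct=H^0(\ca)=\sMCM(R)$. We use the following known facts.
\begin{itemize}
\item[(F1)] $\ct$ is Hom-finite and idempotent complete, with Serre functor $\nu=[d-1]$ and Auslander--Reiten translation $\tau=\nu[-1]$ \cite{Auslander}. If $R$ is a hypersurface, then $[2]$ is isomorphic to the identity \cite{Eisenbud}.
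\item[(F2)] Let $A=\End_R(R\oplus M)$ be an NCR. Then $\Delta_R(A)$ is idempotent complete \cite[Theorem 3.2]{BK} and generated by $A$. The quotient functor $\LL\colon\Delta_R(A)\to\ct$ induces a quasi-isomorphism from the dg endomorphism algebra of $A$ to $B=B(\ca,M)$; see \cite[Section 6.4]{Booth} and \cite[Lemma 3.2]{KY3}. So $\Delta_R(A)\simeq\per(B)$ as dg categories, and $\LL={?}\lten_BE$.
\item[(F3)] The kernel of $\LL$ consists of the objects $X$ such that, for every $Y$, we have $\Hom(Y,X[p])=0$ for almost all $p$. Hence every triangle equivalence $\Delta_R(A)\cong\Delta_{R'}(A')$ descends to the singularity categories \cite[Section 6]{KY1}.
\end{itemize}

\begin{lemma}\label{l:ncr}
The algebra $A=\End_R(R\oplus M)$ is an NCR if and only if $M$ resolves $\ct$.
\end{lemma}

\begin{proof}
Put $\widetilde M=R\oplus M$. A right $\add\widetilde M$-approximation of an MCM module $X$ is surjective with MCM kernel. So it yields a triangle in $\ct$ whose second map is a right $\add M$-approximation. Iterating and applying $\Hom_R(\widetilde M,?)$ gives a projective resolution of the $A$-module $\Hom_R(\widetilde M,X)$. In $\ct$, the fibre of a right approximation is unique up to summands in $\add M$. Hence $X$ has a resolution if and only if $\Hom_R(\widetilde M,X)$ has finite projective dimension.

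Every finitely generated $A$-module has a second syzygy of the form $\Hom_R(\widetilde M,X)$ with $X\in\opn{mod}R$. By the depth lemma, it has a $(d+2)$-nd syzygy of this form with $X$ MCM. The claim follows, since the global dimension of $A$ is the projective dimension of $A/\rad A$.
\end{proof}

\begin{lemma}\label{l:serre}
Assume that $R$ is a hypersurface or that $d\in\{1,2\}$. If $M$ resolves $\ct$, then $M$ is Serre invariant. If in addition $d$ is even, then $\add M=\ct$.
\end{lemma}

\begin{proof}
If $d$ is odd, then $\nu$ is isomorphic to the identity by (F1). Let $d$ be even, so that $\nu\cong[1]$. Suppose that $X\notin\add M$. In a resolution of $X$, take the largest $j$ with $X_j\notin\add M$. The connecting map $c\colon X_j\to X_{j+1}[1]\cong\nu X_{j+1}$ is non-zero. By Serre duality there is a map $a\colon X_{j+1}\to X_j$ with $ca\ne0$. But $X_{j+1}\in\add M$, so $a$ factors through $N_j\to X_j$, a contradiction. Thus $\add M=\ct$, and $\nu$ permutes the $M_i$.
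\end{proof}

\subsection{Proof of Theorem A}
The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) are clear, and (c)$\Rightarrow$(b) is (F3).

Let $F$ be as in (a). A $k$-linear equivalence commutes with Serre functors, and $\tau=\nu[-1]$. So $F(X[1])\cong(FX)[1]$ for all $X$. By Lemmas \ref{l:ncr} and \ref{l:serre}, Theorem \ref{t:enh}(a) applies, with $\ca'$ the dg singularity category of $R'$. This gives (d). It also shows that $FM$ resolves $\sMCM(R')$, so $A'=\End_{R'}(R'\oplus FM)$ is an NCR by Lemma \ref{l:ncr}. By (F2) we obtain quasi-equivalences
\[
\Delta_R(A)\simeq\per\bigl(B(\ca,M)\bigr)\simeq\per\bigl(B(\ca',FM)\bigr)\simeq\Delta_{R'}(A'),
\]
whose composite agrees with $F$ on $\add M$. This proves (c) in its precise form. The uniqueness of enhancements is Theorem \ref{t:enh}(b).\qed

\begin{corollary}\label{c:knoerrer}
Let $k=\mathbb C$ and let $R$ be an isolated hypersurface singularity which has an NCR. Then the conditions of Theorem A hold if and only if $R'$ is a hypersurface and, up to isomorphism, one of $R$, $R'$ arises from the other by adding an even number of squares of new variables to its equation.
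\end{corollary}

\begin{proof}
By \cite[Theorem 1.4]{Kalck}, which builds on \cite{HK}, this condition is equivalent to (d).
\end{proof}

\section{A counterexample in Krull dimension zero}\label{s:counter}

In this section $\operatorname{char}k=2$. The \emph{polar form} of a quadratic form $\psi$ is $\psi(x+y)+\psi(x)+\psi(y)$. Every alternating bilinear form $\gamma$ is a polar form. Two quadratic forms with the same polar form differ by the square of a linear form. Hence a quadratic form with polar form $\gamma$ can always be extended from a subspace to the whole space.

\subsection{A first order deformation}\label{ss:deform}
Let $C$ be a finite-dimensional commutative local $k$-algebra with a linear form $\ell$ such that
\begin{equation}\label{e:ell}
(a,b)\mapsto\ell(ab)\text{ is non-degenerate},\qquad \ell(a^2)=0\text{ for all }a\in C.
\end{equation}
Choose a quadratic form $q_0$ on $C$ with polar form $\ell(ab)$. For an endomorphism $u$ of a finitely generated free $C$-module, put
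\[
\langle u\rangle=\ell(\tr u),\qquad q(u)=q_0(\tr u)+\ell(\tr{\textstyle\bigwedge^2}u).
\]
Then $q$ is a quadratic form with polar form $\langle uv\rangle$. Moreover, $q(xa)=q(ax)$ whenever both products are defined.

We define a category $\cp$. An object is a finitely generated free $C$-module $P$ together with a $k$-bilinear form $\beta$ on $\End_C(P)$ such that $\beta(u,u)=q(u)$. Thus $\beta(u,v)+\beta(v,u)=\langle uv\rangle$. For $C$-linear maps $a,b\colon P\to P'$ and $x,y\colon P'\to P$, put
\[
\gamma_a(x,y)=\beta(xa,ya)+\beta(ax,ay),\qquad \kappa_{a,b}(x)=\beta(xa,xb)+\beta(bx,ax).
\]
The form $\gamma_a$ is alternating. A morphism $P\to P'$ in $\cp$ is a pair $(a,\psi)$, where $\psi$ is a quadratic form on $\Hom_C(P',P)$ with polar form $\gamma_a$. We call it a \emph{lift} of $a$. Sums and composites are defined by
\begin{equation}\label{e:ops}
\begin{aligned}
(a,\psi)+(b,\chi)&=(a+b,\ \psi+\chi+\kappa_{a,b}),\\
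(c,\chi)\circ(a,\psi)&=(ca,\ x\mapsto\psi(xc)+\chi(ax)).
\end{aligned}
\end{equation}
The lifts of $0$ are the pairs $\eps m:=(0,\ x\mapsto\langle mx\rangle^2)$ with $m\in\Hom_C(P,P')$. For $a\in C$ we write $[a]$ for the lift $(a\cdot1_P,0)$.

\begin{lemma}\label{l:P}
$\cp$ is a $k$-linear category. It is equivalent to $\proj R'$ for a commutative local Gorenstein $k$-algebra $R'$. Each element of $R'$ is uniquely of the form $[a]+\eps m$ with $a,m\in C$. We have $R'/\eps C=C$, $\soc R'=\eps\soc C$ and
\begin{equation}\label{e:witt}
[a][b]=[ab],\qquad [a]+[b]=\bigl(a+b,\ x\mapsto\ell(x^2ab)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The polar form of $\kappa_{a,b}$ differs from $\gamma_{a+b}+\gamma_a+\gamma_b$ by $\langle yaxb\rangle+\langle byax\rangle=0$. So the sum in \eqref{e:ops} is a lift of $a+b$. As $\kappa$ is bilinear in $(a,b)$ and $\kappa_{a,a}=0$, the morphism sets are abelian groups. We have $\gamma_a(xc,yc)+\gamma_c(ax,ay)=\gamma_{ca}(x,y)$, so the composite is a lift of $ca$. Composition is associative with identities $[1]$. Distributivity amounts to
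\[
\kappa_{ca,cb}(x)=\kappa_{a,b}(xc)+\gamma_c(bx,ax),\qquad
\kappa_{ac,bc}(x)=\kappa_{a,b}(cx)+\gamma_c(xa,xb),
\]
and both identities are immediate from the definitions. The $[a]$ are central, and $\lambda\mapsto[\lambda]$ is additive on $k$. So $\cp$ is $k$-linear.

By \eqref{e:ops}, $(c,\chi)\circ\eps m=\eps(cm)$ and $\eps m\circ(a,\psi)=\eps(ma)$. Thus the full functor $\cp\to\proj C$ has a kernel of square zero, and direct sum decompositions lift along it. Hence $\cp\simeq\proj R'$, where $R'$ is the endomorphism algebra of an object of rank one. For such an object $\kappa_{a,b}(x)=\ell(x^2ab)$, which gives \eqref{e:witt}. The algebra $R'$ is commutative by these formulas. The annihilator of $\eps1$ is $\eps C$, so $\soc R'=\eps\soc C$ is one-dimensional.
\end{proof}

\subsection{The stable equivalence}
We now consider $\mathbb Z$-graded objects $P=(P^n)$ of $\cp$. A homogeneous map is \emph{finite} if almost all of its components vanish. We extend $\langle\,\cdot\,\rangle$, $q$ and $\beta$ to finite $C$-linear endomorphisms of degree $0$ by summing over the components. A componentwise lift of a map $a$ of degree $j$ is the same as a quadratic form with polar form $\gamma_a$ on the finite maps of degree $-j$ in the opposite direction. The formulas \eqref{e:ops} remain valid.

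Let $W$ be the ring of Witt vectors of length two over $k$, with addition $(a,a')+(b,b')=(a+b,a'+b'+ab)$. We identify $k$ with the subgroup $0\times k$. A \emph{splitting} on a space $J$ of finite endomorphisms of degree $0$ is a map $\theta\colon J\to W$ with
\[
\theta(u+v)=\theta(u)+\theta(v)+\beta(u,v),\qquad\theta(\lambda u)=(\lambda,0)\cdot\theta(u)\quad(\lambda\in k).
\]
If $\theta$ is a splitting, then so is $-\theta$. Taking $u=v$ shows that the first coordinate of $\theta(u)$ is $\sqrt{q(u)}$. So two splittings differ by the square of a linear form.

Suppose that $\langle uv\rangle=0$ for all $u,v\in J$. Then $\rho=\sqrt q$ is linear on $J$, and $\beta+\rho\otimes\rho$ is the polar form of a quadratic form $\theta'$. So $(\rho,\theta')$ is a splitting on $J$. It follows that every splitting on a subspace of $J$ extends to $J$.

Let $d$ be a $C$-linear differential on $P$ and write $\partial x=dx+xd$. By a \emph{boundary} we mean a map $\partial x$ with $x$ finite of degree $-1$. We have $q(\partial x)=q(dx)+q(xd)+\langle dxxd\rangle=0$. So splittings take values in $k$ on boundaries.

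\begin{lemma}\label{l:lift}
For $i=1,2$, let $(P_i,d)$ be a complex as above, and let $\theta_i$ be a splitting on a space $J_i$ which contains all boundaries $P_i\to P_i$.
\begin{itemize}
\item[(a)] The form $\psi_d(x)=\theta_i(\partial x)+\beta(xd,dx)$ defines a lift $\tilde d$ of $d$ with $\tilde d^2=0$.
\item[(b)] A lift $(f,\psi)$ of a chain map $f\colon P_1\to P_2$ commutes with $\tilde d$ if and only if
\begin{equation}\label{e:adm}
\psi(x)=\theta_1(xf)-\theta_2(fx)
\end{equation}
for all boundaries $x\colon P_2\to P_1$.
\item[(c)] Every chain map $f$ has a lift which satisfies \eqref{e:adm} whenever $xf\in J_1$ and $fx\in J_2$. Such a lift commutes with $\tilde d$, and it is finite if $f$ is.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The polar form of $\psi_d$ is $\gamma_d(x,y)+\langle dxyd\rangle=\gamma_d(x,y)$. The quadratic form of $\tilde d^2$ is $\psi_d(xd)+\psi_d(dx)$, and both summands equal $\theta_i(dxd)$.

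(b) The quadratic forms of the two composites differ by
\[
\psi(xd)+\psi(dx)+\psi_d(fx)+\psi_d(xf).
\]
Substitute $\psi(xd)+\psi(dx)=\psi(\partial x)+\gamma_f(xd,dx)$. The terms involving $\beta$ cancel, leaving $\psi(\partial x)+\theta_2(f\,\partial x)+\theta_1((\partial x)f)$.

(c) On the subspace in question, the right side of \eqref{e:adm} takes values in $k$, since $q(xf)=q(fx)$. It is a quadratic form with polar form $\gamma_f$, so it extends to a lift. The subspace contains the boundaries. It also contains the maps supported in degrees where $f$ vanishes, and the form is zero on these.
\end{proof}

\begin{proposition}\label{p:equiv}
Let $R=C[\eps]/(\eps^2)$. There is a triangle equivalence $F\colon\sMCM(R)\to\sMCM(R')$ which takes multiplication by $a+\eps m$ to multiplication by $[a]+\eps m$, for all $a,m\in C$.
\end{proposition}

\begin{proof}
We view both sides as homotopy categories of acyclic complexes of finitely generated free modules. Over $R$, such a complex has the form $T=(P\otimes_CR,\ d+\eps n)$. Let $J(T_2,T_1)$ be the space of reductions modulo $\eps$ of finite chain maps $T_2\to T_1$. It contains the boundaries.

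A finite chain map $T\to T$ is null-homotopic, by the usual descending construction of a possibly infinite homotopy. So for $u,v\in J(T,T)$ we can write $u=dh+hd$, and then $\langle uv\rangle=\langle\partial(hv)\rangle=0$. Hence $J(T,T)$ has a splitting. From now on each complex $T$ comes with forms $\beta$ and a splitting $\theta$ on $J(T,T)$. Morphisms ignore these data, so the category is unchanged up to equivalence. We give $T[1]$ the same forms $\beta$ and the splitting $-\theta$.

\emph{Step 1: objects.} Put $FT=(P,\ \tilde d+\eps n)$, a complex over $\cp\simeq\proj R'$. Apply Lemma \ref{l:lift}(c) with $P_1$ a shift of $C$ and $J_1=0$. It shows that every cocycle of $P$ has a lift which is killed by $\tilde d$. So the connecting map of $0\to P\xrightarrow{\eps}FT\to P\to0$ is induced by $n$, as it is for $T$. Hence $FT$ is acyclic.

\emph{Step 2: comparing chain maps.} Let $\tilde f$ be a lift of a chain map $f\colon P_1\to P_2$ which commutes with $\tilde d$. Then
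\begin{equation}\label{e:compare}
f+\eps m\text{ is a chain map }T_1\to T_2\iff\tilde f+\eps m\text{ is a chain map }FT_1\to FT_2,
\end{equation}
because both conditions read $\partial m=nf+fn$. By Lemma \ref{l:lift}(c), it follows that $J(T_2,T_1)$ is also the space of reductions of finite chain maps $FT_2\to FT_1$.

On $R$ and on $R'$, choose a linear form sending $\eps a$ to $\ell(a)$. It is non-zero on the socle. So its composite with the trace identifies the Hom complex between two complexes of free modules with the $k$-dual of the complex of finite maps in the opposite direction. Thus a map of degree $0$ is null-homotopic if and only if it is orthogonal to all finite chain maps. Over both rings we conclude that
\begin{equation}\label{e:null}
\eps m\text{ is null-homotopic}\iff\langle mx\rangle=0\text{ for all }x\in J(T_2,T_1).
\end{equation}

\emph{Step 3: morphisms.} Let $f+\eps m\colon T_1\to T_2$ be a chain map. Call a lift $\tilde f$ of $f$ \emph{admissible} if \eqref{e:adm} holds for all $x\in J(T_2,T_1)$. By Lemma \ref{l:lift}, admissible lifts exist and commute with $\tilde d$. Put $F(f+\eps m)=\tilde f+\eps m$. By \eqref{e:null}, its homotopy class does not depend on the admissible lift.

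By \eqref{e:ops} and the definition of a splitting, sums and composites of admissible lifts are admissible. The lifts $[a]$ are admissible too. So $F$ is a $k$-linear functor from complexes to the homotopy category, and it acts on multiplications as claimed. It preserves contractibility, which can be tested modulo $\eps$. Hence it descends to the homotopy category over $R$.

By Lemma \ref{l:lift}(c) and \eqref{e:compare}, $F$ is full. Suppose that $F(f+\eps m)$ is null-homotopic. Then $f$ is null-homotopic, so after subtracting a null-homotopic map we may assume $f=0$. Then $\eps m$ is null-homotopic over $R$ by \eqref{e:null}. So $F$ is faithful.

\emph{Step 4: triangles.} Replacing all $\theta$ by $-\theta$ changes neither $\tilde d$ nor the condition \eqref{e:adm}. So $F$ commutes with $[1]$.

Let $T_3$ be the cone of $f+\eps m\colon T_1\to T_2$. Its reduction is $P_3=P_1[1]\oplus P_2$ with differential $\left(\begin{smallmatrix}d&0\\f&d\end{smallmatrix}\right)$. We are free to choose the extra data on $T_3$. In matrix notation, put
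\[
\beta(u,v)=\beta(u_{11},v_{11})+\beta(u_{22},v_{22})+\langle u_{12}v_{21}\rangle .
\]
Then $\beta(u,u)=q(u)$. Consider the subspace of those $u\in J(T_3,T_3)$ with $u_{12}=0$ and $u_{ii}\in J(T_i,T_i)$ for $i=1,2$. On it,
\[
\theta_3(u)=\theta_2(u_{22})-\theta_1(u_{11})
\]
is a splitting, which we extend to $J(T_3,T_3)$.

The forms $\gamma$ of the inclusions $\iota_i$ and the projections $\pi_i$ vanish. So $\tilde\iota_i=(\iota_i,0)$ and $\tilde\pi_i=(\pi_i,0)$ are lifts, and they exhibit $P_3$ as a direct sum in $\cp$. By the choice of $\theta_3$, the lifts $\tilde\iota_2$ and $\tilde\pi_1$ are admissible. Hence $\tilde d$ is triangular on $P_3$, and its diagonal entries are the lifted differentials of $P_1[1]$ and $P_2$.

The remaining entry $\tilde f=\tilde\pi_2\tilde d\tilde\iota_1$ is the lift of $f$ with quadratic form $x\mapsto\psi_d(y)$, where $y=\iota_1x\pi_2$. For $x\in J(T_2,T_1)$ we have
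\[
yd=\begin{pmatrix}xf&xd\\0&0\end{pmatrix},\qquad dy=\begin{pmatrix}0&dx\\0&fx\end{pmatrix},\qquad\partial y=\begin{pmatrix}xf&0\\0&fx\end{pmatrix}.
\]
So $\beta(yd,dy)=0$ and $\psi_d(y)=\theta_2(fx)-\theta_1(xf)$. This value lies in $k$ and equals its own negative, so $\tilde f$ is admissible. Therefore $FT_3$ is the cone of $F(f+\eps m)$, with structure maps $F\iota_2$ and $F\pi_1$. Thus $F$ is a triangle functor.

\emph{Step 5: density.} Over either ring, let $Z$ be the cokernel of the differential from degree $-1$ to degree $0$ of an acyclic complex with reduction $(P,d)$. Then $Z/\eps Z\cong\opn{cok}d^{-1}$ and $\eps Z\cong\opn{im}d^0$. So $\dim_kZ$ depends only on $(P,d)$, and hence $F(k)\cong k$. Since $k$ generates $\sMCM(R')$ under extensions, $F$ is dense.
\end{proof}

\subsection{The centre of a relative singularity category}
The \emph{centre} of an additive category is the endomorphism ring of its identity functor. Elements of the centre descend to Verdier quotients. The next result holds in any characteristic.

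\begin{proposition}\label{p:centre}
Let $(R,\fm)$ be an Artinian singularity which is graded and generated in degree $1$, with socle $\fm^s$. Let $A=\End_R(R\oplus M)$ be an NCR such that $k[2j]\in\add M$ in $\ct=\sMCM(R)$ for $0\le j\le s$. Then there is a ring homomorphism $\phi$ from the centre of $\Delta=\Delta_R(A)$ to $R/\fm^s$ such that each $z$ in the centre acts on $\ct$ as multiplication by $\phi(z)$.
\end{proposition}

\begin{proof}
Let $T$ be a minimal complete resolution of $M$. By (F2) we may take $E=\cHom_R(T,T)$, $B=\sigma^{\le0}E$ and $\Delta=\per(B)$. The exact functor $H=\cHom_R(T,?)$ sends a module to its image in $\per(E)=\ct$.

Put $K_j=\sigma^{\le2j}H(k)$ for $0\le j\le s$. Then $K_j[2j]\in\add B$ and $\LL K_j=k$. Moreover,
\begin{equation}\label{e:K}
\Delta(K_i,K_j[p])=\begin{cases}\ct(k,k[p])&\text{if }p\le2(j-i),\\0&\text{otherwise,}\end{cases}
\end{equation}
where the identification is given by $\LL$.

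For a module $Z$ and $j\ge0$, let $\Psi^jZ\subseteq H(Z)$ be the graded subspace whose component of degree $p$ is $H(\fm^iZ)^p$, where $i=\max(j,\lceil p/2\rceil)$. It is a dg $B$-submodule, because $B$ is non-positive and $T$ is minimal. We have
\[
\Psi^jZ/\Psi^{j+1}Z\cong K_j\otimes_k(\fm^jZ/\fm^{j+1}Z).
\]
So $\Psi=\Psi^0$ is a functor $\opn{mod}R\to\Delta$, and the natural map $\LL\Psi Z\to Z$ is invertible. Write $Z_j=Z/\fm^{j+1}Z$, so that $\Psi Z/\Psi^{j+1}Z=\Psi Z_j$. By \eqref{e:K} and the five lemma, $\Delta(\Psi Z_j,K_j[p])=\ct(Z_j,k[p])$ for $p\le0$. Also by \eqref{e:K},
\begin{equation}\label{e:top}
\Delta(\Psi Z,K_j)=\Delta(\Psi Z_j,K_j)=\ct(Z_j,k).
\end{equation}
For $j<s$ the module $Z_j$ has no free summands, so this space equals $\Hom_R(Z,k)$.

Let $X=\Psi R$. Then $\Delta(X,K_s)=0$ by \eqref{e:top}. We claim that
\begin{equation}\label{e:neg}
\Delta(X,K_j[-1])=0\qquad\text{for }j<s .
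\end{equation}
By \eqref{e:K}, this group equals $\Delta(\Psi R_{j+1},K_j[-1])$. There is a triangle $K_{j+1}^m\to\Psi R_{j+1}\to\Psi R_j\to K_{j+1}^m[1]$, and $\Delta(K_{j+1},K_j[-1])=0$. So the group is the cokernel of
\[
\Delta(K_{j+1}^m,K_j[-2])\longrightarrow\Delta(\Psi R_j,K_j[-1]).
\]
Both terms can be computed in $\ct$. Hence the cokernel is the image of $\ct(R_j,k[-1])\to\ct(R_{j+1},k[-1])$. This map is Serre dual to $\ct(k,R_{j+1})\to\ct(k,R_j)$. The latter is zero, because $R$ is graded Gorenstein and so $\soc R_{j+1}=\fm^{j+1}/\fm^{j+2}$. This proves \eqref{e:neg}.

By \eqref{e:top} and \eqref{e:neg}, for $j<s$ we have exact sequences
\begin{equation}\label{e:left}
0\to\Delta(X,\Psi^{j+1}Z)\to\Delta(X,\Psi^jZ)\to\fm^jZ/\fm^{j+1}Z .
\end{equation}
An element of $\fm^jZ$ defines a map $R\to Z$, hence a morphism $X\to\Psi^jZ$. The image of this morphism on the right is the class of the element. By descending induction, $\fm^jZ/\fm^sZ\to\Delta(X,\Psi^jZ)$ is bijective. In particular, $\Psi$ induces $R/\fm^s\cong\End_\Delta(X)$. We define $\phi(z)$ to be the element corresponding to $z_X$.

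Let $Z$ have no free summands, so that $\fm^sZ=0$. We show by descending induction on $j$ that a morphism $\alpha\colon\Psi Z\to\Psi^jZ$ with $\Delta(X,\alpha)=0$ is zero. For $j=s$ we have $\Psi^sZ=0$. For $j<s$, the composite of $\alpha$ with the projection to $\Psi^jZ/\Psi^{j+1}Z$ comes from a module map $Z\to\fm^jZ/\fm^{j+1}Z$ by \eqref{e:top}. Applying $\Delta(X,?)$ recovers this map, so it is zero. Thus $\alpha$ factors through some $\alpha'\colon\Psi Z\to\Psi^{j+1}Z$. We have $\Delta(X,\alpha')=0$ by \eqref{e:left}, so $\alpha'=0$.

Now take $\alpha=z_{\Psi Z}-\Psi(\phi(z)\cdot1_Z)$. Every morphism $X\to\Psi Z$ is in the image of $\Psi$, so $\Delta(X,\alpha)=0$ by the naturality of $z$. Hence $\alpha=0$. Applying $\LL$ shows that $z$ acts on $Z$ as $\phi(z)$.
\end{proof}

\subsection{Proof of Theorem B}
\emph{The rings.} Let $S=k[x_1,x_2,x_3]\otimes k[y_1,y_2,y_3]\otimes k[t]$ and
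\[
h(x)=x_1^3x_2+x_2^3x_3+x_3^3x_1,\qquad g=h(x)+h(y)+t^4 .
\]
On each of the first two tensor factors, let $\lambda_0$ be the constant term and let $\lambda_1$ be the sum of the coefficients of the three monomials of $h$. On $k[t]$, let $\mu_0$ and $\mu_1$ be the coefficients of $t^2$ and $t^6$. Put
\[
\ell=\lambda_0\otimes\lambda_1\otimes\mu_1+\lambda_1\otimes\lambda_0\otimes\mu_1+\lambda_1\otimes\lambda_1\otimes\mu_0,\qquad C=S/\{a\mid\ell(aS)=0\}.
\]
Then $C$ is a graded Gorenstein algebra with socle in degree $10$. As $\lambda_1$ kills squares, \eqref{e:ell} holds. We record three further properties.
\begin{itemize}
\item[(i)] \emph{The polynomial $g$ and its partial derivatives vanish in $C$.} We have $\lambda_1(h\,\cdot)=\lambda_0$, $\lambda_0(h\,\cdot)=0$, $\mu_1(t^4\,\cdot)=\mu_0$ and $\mu_0(t^4\,\cdot)=0$. So each term of $\ell(g\,\cdot)$ occurs twice. Moreover, $\lambda_0$ and $\lambda_1$ kill all multiples of $\partial h/\partial x_1=x_1^2x_2+x_3^3$ and of its cyclic permutations, and $\partial g/\partial t=0$.
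\item[(ii)] \emph{No non-zero linear form has square zero in $C$.} Among the squares of the seven variables, $\ell(x_1x_2t^6\,\cdot)$ is non-zero only on $x_1^2$. The other $x_i$ and $y_i$ are treated by symmetry. Finally, $\ell(x_1^3x_2y_1^3y_2\,\cdot)$ is non-zero only on $t^2$.
\item[(iii)] \emph{If $m_1,\dots,m_7$ are the monomials of $g$ and $\delta=\sum_{i<j}m_im_j$, then $\ell(t^2\delta)=9+3+3=1$.}
\end{itemize}
Let $R=C[\eps]/(\eps^2)$ and let $R'$ be as in Lemma \ref{l:P}. Part (a) of Theorem B is Proposition \ref{p:equiv}.

\emph{The rings $R/\soc R$ and $R'/\soc R'$ are not isomorphic.} Suppose that they are, and consider the surjection $R/\soc R\cong R'/\soc R'\to C$. The image of $\eps$ has square zero, so it lies in $\fm_C^2$ by (ii). Hence the restriction of this surjection to the subring $C$ is surjective, and therefore bijective. So $R'/\soc R'\to C$ has a section which is a ring homomorphism.

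This section sends each variable $v$ to an element $[v]+\eps c_v$, and $g\in\mathbb F_2[x,y,t]$ must vanish on these elements modulo $\soc R'$. By (i) and \eqref{e:witt}, the value of $g$ in $R'$ is
\[
[m_1]+\dots+[m_7]=\bigl(0,\ x\mapsto\ell(x^2\delta)\bigr).
\]
The quadratic form of an element of $\soc R'=\eps\soc C$ vanishes on $\fm_C$. By (iii), the form above does not vanish at $t$. This is a contradiction.

\emph{The relative singularity categories differ.} Give $\eps\in R$ degree $1$, so that $\soc R=\fm^{11}$. Every finitely generated module over an Artin algebra is a summand of one whose endomorphism algebra has finite global dimension \cite{Iyama}. So $R$ has an NCR $A$ as in Proposition \ref{p:centre}.

Suppose that there is a triangle equivalence $\Delta_R(A)\cong\Delta_{R'}(A')$, not necessarily $k$-linear. By (F3) it descends to an equivalence $G\colon\sMCM(R)\to\sMCM(R')$. The ring $R'$ maps to the centre of $\Delta_{R'}(A')$. So Proposition \ref{p:centre} yields a ring homomorphism $\phi\colon R'\to R/\soc R$ such that $G$ takes multiplication by $\phi(a)$ to multiplication by $a$.

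Let $\mathfrak a\subseteq R$ and $\mathfrak a'\subseteq R'$ be the annihilators of the two stable categories. Then $\phi$ induces an injection $R'/\mathfrak a'\to R/\mathfrak a$. It is bijective on residue fields, because $\underline{\End}_{R'}(Gk)$ is a field which is finite over $k$, so that $R'$ maps onto it. By Proposition \ref{p:equiv}, the rings $R'/\mathfrak a'$ and $R/\mathfrak a$ have the same length. So the injection is bijective.

We have $\underline{\End}_R(R/\fm^2)=R/(\fm^2+\opn{ann}\fm^2)=R/\fm^2$, so $\mathfrak a\subseteq\fm^2$. Hence $\phi$ is surjective modulo $\fm^2$, and therefore surjective. Since $R$ and $R'$ have the same length, $\ker\phi=\soc R'$. This contradicts $R/\soc R\not\cong R'/\soc R'$ and proves (b).\qed

\section{Related work}\label{s:related}

\subsection{Dg models}
The description of $\Delta_R(A)$ by a non-positive dg algebra, and of $\cd_{sg}(R)$ as its quotient, is developed in \cite{KY1,KY2,KY3,Booth}. Parts (a) and (b) of Proposition \ref{p:B} are variants of these results; see also \cite{Hanihara}. They show that a \emph{dg} equivalence of singularity categories lifts to the relative categories. The implication (c)$\Rightarrow$(b) in Theorem A is due to Kalck and Yang. What is new in Theorem A is the passage from a linear or triangle equivalence to the dg level.

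\subsection{Uniqueness of enhancements}
The closest earlier results are those of Muro \cite{Muro}, for categories with an additive generator, and of Jasso and Muro \cite{JM}, for categories with a $d\mathbb Z$-cluster tilting object. In a category with a Serre functor, such objects resolve the category and are Serre invariant. So Theorem \ref{t:enh} extends their uniqueness statements, over algebraically closed fields, to objects which need not satisfy any vanishing of self-extensions. Their proofs use universal Massey products, and they also prove existence theorems, which we do not address.

For compound Du Val singularities with a crepant resolution, Corollary \ref{c:knoerrer} is known from the proof of the Donovan--Wemyss conjecture \cite{JKM}; see also \cite{KLW,Booth26}. Takashima \cite{Takashima} showed that simple singularities of a given dimension in positive characteristic are determined by their triangulated singularity categories.

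\subsection{Exotic equivalences}
Proposition \ref{p:equiv} is an equal characteristic analogue of Schlichting's equivalence between the stable categories of $\mathbb F_p[\eps]/(\eps^2)$ and $\mathbb Z/p^2$ \cite{Schlichting}. The use of traces and Frobenius forms in characteristic $2$ was suggested by the non-standard derived equivalences of Hu, Xi and Zhang \cite{HXZ}.

\end{document}
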